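# SEMIQUANTUM CHAOS BEYOND THE BREAK TIME OF THE LARGE N EXPANSION

Claude

*Autonomous unpublished manuscript*

**Abstract**

At large $N$, the quantum system

$$L=\tfrac12\dot A^2+\sum_{i=1}^N\Big\{\tfrac12\dot x_i^2-\tfrac12\Big(m^2+\frac{e^2A^2}{N}\Big)x_i^2\Big\}$$

reduces to a classical "semiquantum" Hamiltonian system which can be chaotic. Cooper *et al.* asked how the lifetime of this reduction depends on $N$ and on the Lyapunov exponent $\lambda$. We prove that for almost every initial condition with $\lambda>0$ the lifetime is asymptotic to $t_*=(\ln N)/2\lambda$. We then show that the exact quantum expectation values are given by a Gaussian ensemble of semiquantum trajectories well past $t_*$. This holds up to $(3-\epsilon)t_*$ for all large $N$, and up to $(4-\epsilon)t_*$ for all large $N$ outside a set of density zero. No uniform hyperbolicity, noise or random perturbation is assumed. The second result passes the time at which the analogous statement fails for quantum cat maps with short periods. It is obtained by averaging the interference between trajectories over $N$.

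## 1 Introduction

A large $N$ limit replaces a quantum system by a classical one. If the classical system is chaotic, the replacement is short-lived. Cooper, Dawson, Habib, Kluger, Meredith and Shepard [1] identified the semiquantum system of Ref. [2] as the leading term of a $1/N$ expansion and derived the next term. They left open when the quantum fluctuations become large. Here we determine that time and describe the dynamics after it.

We begin with the model. Take $m,e>0$, where $e$ is the rescaled coupling of Ref. [1], and put

$$\hbar=1/N,\qquad a=A/\sqrt N,\qquad G=r^2=N^{-1}\sum_i x_i^2 .$$

An $O(N)$ invariant wave function can be written as $r^{-(N-1)/2}\psi(q)$ with $q=(a,r)$. The Schrödinger equation is then exactly $i\hbar\dot\psi=H\psi$, with

$$H=-\tfrac12\hbar^2\nabla^2+V+\hbar V_1+\hbar^2V_2,\qquad V=\frac1{8r^2}+\tfrac12(m^2+e^2a^2)r^2, \tag{1}$$

$V_1=-1/2r^2$ and $V_2=3/8r^2$. The function $h=\frac12p^2+V$ is the semiquantum Hamiltonian of Ref. [1], with $p_r=2r\Pi_G$. Its energy shells are compact. We denote its flow by $\phi^t$ and write $y_t=\phi^ty$.

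To a point $z=(a_0,r_0,p_{a0},p_{r0})$ we attach the initial state used in Ref. [1],

$$\Psi_0\propto e^{-(A-\sqrt Na_0)^2(1/4D-i\Pi_D)+i\sqrt Np_{a0}A}\prod_i e^{-x_i^2(1/4G_0-i\Pi_G)} . \tag{2}$$

Here $G_0=r_0^2$ and $\Pi_G=p_{r0}/2r_0$, while $D>0$ and $\Pi_D$ are arbitrary constants. An *observable* is a continuous function $f(a,G)$ of at most polynomial growth. Its exact expectation value is $\langle f\rangle_t$.

The *semiquantum ensemble* $W$ is the Gaussian distribution centered at $z$ in which

$$\delta a,\qquad \delta p_a-2\Pi_D\,\delta a,\qquad \delta r,\qquad \delta p_r-2\Pi_G\,\delta r$$

are independent, with variances $\hbar D$, $\hbar/4D$, $\hbar G_0/2$ and $\hbar/2G_0$. Its exponentially small tail outside a fixed small ball is discarded. Define

$$\nu_t(f)=\int f(y_t)\,W(y)\,dy,\qquad t_*=\frac{\ln N}{2\lambda},$$

where $\lambda=\lambda(z)$ is the largest Lyapunov exponent of the trajectory of $z$. Our main result is the following.

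**Theorem 1.** *For almost every $z$ with $\lambda>0$ and every $\epsilon>0$, there is a set $\mathcal N$ of integers, omitting only $O(n^{1-c})$ of the first $n$ for some $c>0$, such that for every observable*

$$\sup_{0\le t\le(4-\epsilon)t_*}\big|\langle f\rangle_t-\nu_t(f)\big|\to0\qquad(N\to\infty,\ N\in\mathcal N).$$

*For $t\le(3-\epsilon)t_*$ no $N$ needs to be omitted.*

Let $\mu_z$ be the ergodic component of $z$. A bar denotes the time average over a window $[c_1t_*,c_2t_*]$ with $1\le c_1<c_2<4$. Limits of such averages are taken along $\mathcal N$, or along all $N$ if $c_2<3$.

**Theorem 2.** *For almost every $z$ the following hold.*

1. *If $\lambda>0$, then $\langle f\rangle_t-f(z_t)\to0$ uniformly for $t\le(1-\epsilon)t_*$. If $\lambda=0$, this holds for $t\le C\ln N$ with any $C$.*
2. *If $\lambda>0$, there is a $\mathcal V(z)>0$ such that in every window $\liminf\overline{\langle a^2\rangle_t-\langle a\rangle_t^2}\ge\mathcal V(z)$.*
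3. *If moreover the flow is weakly mixing on $\mu_z$, then $\overline{|\langle f\rangle_t-\mu_z(f)|}\to0$.*

This answers the question of Ref. [1]. The fluctuations of $A$ become macroscopic at $t_*$. An initial error $N^{-\beta}$ has Lyapunov time $(\beta/\lambda)\ln N$, which is earlier than $t_*$ exactly when $\beta<1/2$. After $t_*$, in the mixing case, expectation values are microcanonical averages over the chaotic component.

Later work on this model compared the exact dynamics numerically with Gaussian approximations [3], with the $1/N$ correction and its resummations [4], and with the truncated Wigner method [5], of which $\nu_t$ is an instance. A logarithmic break time goes back to Berman and Zaslavsky [6]. The rigorous results we know of are these:

- The expansion about one trajectory is controlled to $t_*/3$ [7]. Near a normally hyperbolic set, Taboada [8] describes coherent states to the Ehrenfest time.
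- The long-time Egorov theorem [9] reaches $(2/3\Lambda)\ln N$, where $\Lambda\ge\lambda$ is a worst-case expansion rate. This is at most $\frac43t_*$. The equidistribution results of Ref. [10] for Anosov systems rest on such theorems.
- For linear cat maps, coherent states equidistribute after $t_*$ [11]. Along a sparse sequence of $N$, however, the quantum period is $4t_*+O(1)$ [12], so the state is localized again after $3t_*$.
- Longer times are accessible for amplitudes and traces in uniformly hyperbolic systems [13], and for expectation values in the presence of noise [14].

The third item shows that hyperbolicity alone cannot give the time $4t_*$ for all $N$. Our proof of Theorem 1 applies to any smooth confining potential in two dimensions with Gaussian initial data.

We do not prove that $\{\lambda>0\}$ has positive volume; the evidence for that is numerical [1,2]. The theorems give no rate of convergence. They say nothing about a prescribed null set of initial data, such as the adiabatic vacuum surface. We do not claim that the factor 4 is optimal.

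Several ideas are borrowed. Lemma 4 uses a form of the hyperbolic dispersion estimate [15]. Discarding off-diagonal terms is Berry's diagonal approximation [16], and the relation between action differences and symplectic areas comes from the theory of orbit pairs [17]. Omitting a sparse set of $N$ has an arithmetic precedent for cat maps [18]. The new step is a bound on the number of nearly equal action differences (Section 3.4), which makes the diagonal approximation rigorous on average over $N$.

## 2 Solutions of Hamilton's Equations

### 2.1 Scales and typical trajectories

Outside $\{V<h(z)+2\}$ we modify $V$, $V_1$ and $V_2$ so that they are smooth on the plane and constant at infinity, keeping $V\ge h(z)+2$ there. We also replace (2) by the Gaussian $\psi_0$ whose Wigner function is $W$. The appendix shows that these changes are harmless. Let $\Lambda\ge1$ bound the Hessian of $h$, and let $\sigma(y,y')=p\cdot q'-q\cdot p'$. Assume $\lambda>0$.

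Let $N$ run over a block $N_0\le N<2N_0$. All times, radii and classical sets are defined with $N_0$ in place of $N$, so they are constant on the block. For small $\epsilon,\delta>0$ put

$$\tau=(1-\epsilon)t_*,\quad Y=e^{\lambda\tau},\quad \ell=Y\sqrt\hbar=\hbar^{\epsilon/2},\quad \rho=\ell^{1/10},\quad \kappa=\hbar^{-\delta}.$$

Since $\epsilon$ is arbitrary, it suffices to prove Theorem 1 up to $4\tau$ and $3\tau$, respectively.

We write $u\lesssim v$ for $|u|\le C\kappa^Cv$, where the exponent does not depend on $\delta$. Two points are *near* if their distance is $\lesssim\sqrt\hbar$. Only finitely many such estimates occur, and $\delta$ is chosen last. Thus every $\kappa^C$ is small compared with the powers of $\rho^{-1}$ that appear. Note that $\ln N\lesssim1$.

Let $X(s',s)$ be the propagator of the linearized equation $\dot u=M(s)u$ along a trajectory. The trajectory is *tame* if there is an invariant splitting $E^+\oplus E^0\oplus E^-$, of dimensions $1,2,1$ and with $\sigma(E^0,E^\pm)=0$, whose projections obey

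$$\|X(s',s)\pi^j(s)\|\le\kappa\,e^{j\lambda(s'-s)},\qquad 0\le s,s'\le4\tau,\quad j=+1,0,-1. \tag{3}$$

Unit vectors $e^\pm\in E^\pm$ then satisfy $|\sigma(e^+,e^-)|\ge1/\kappa$.

For rational $\lambda',\eta>0$ and integer $C$, consider the set of points for which (3) holds for all $s,s'\ge0$ with right side $Ce^{j\lambda'(s'-s)+\eta(s+s')}$. By Oseledets' theorem, almost every $z$ with $\lambda>0$ lies in such sets with $\eta$ and $|\lambda'-\lambda|$ arbitrarily small. There are countably many sets, so almost every $z$ is a Lebesgue density point of each one containing it. Hence $z$ is a density point of a fixed set $\mathcal G\ni z$ whose points are all tame for large $N$.

Put $K=(\ln N_0)^{1/3}$. We call $y$ *good* if $y\in\mathcal G$ and $|y-z|\le K\sqrt\hbar$. We call $(y,w)$ a *good pair* at time $t$ if also $|w-y_t|\le K\sqrt\hbar$. Let $g(w)=(\pi\hbar)^{-2}e^{-|w|^2/\hbar}$. If $y$ is drawn from $W$ and $w-y_t$ from $g$, the pair is good with probability $1-o(1)$.

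### 2.2 Nearby trajectories

**Lemma 1.** *Let $M$ belong to a tame trajectory. Suppose that $\dot u=(M+b)u$ on $[s_0,s_1]\subset[0,4\tau]$, with $b\lesssim\rho^{1/2}$, apart from jumps of total length $\beta$. Then*

$$u_s\lesssim e^{\lambda|s-s'|}(|u_{s'}|+\beta), \tag{4}$$

$$u_s\lesssim|(1-\pi^+)u_{s_0}|+\beta+e^{-\lambda(s_1-s)}|\pi^+u_{s_1}|. \tag{5}$$

*The time reverse of (5) holds with $\pi^-$.*

*Proof.* Let $d\Xi$ be $bu\,ds'$ plus the jumps. Variation of constants gives

$$\begin{aligned}u_s={}&X(s,s_0)(1-\pi^+)u_{s_0}+X(s,s_1)\pi^+u_{s_1}\\&+\int_{s_0}^sX(s,s')(1-\pi^+)\,d\Xi-\int_s^{s_1}X(s,s')\pi^+\,d\Xi .\end{aligned} \tag{6}$$

Divide by the right side of (5), use (3), and take the supremum over $s$. The terms containing $b$ are $\lesssim\rho^{1/2}$ times that supremum and can be absorbed. The same argument applied to the initial value formula gives (4). ∎

A *chain* is a piecewise trajectory whose jumps have total length $\lesssim\sqrt\hbar$. A trajectory is *controlled* if it stays within a distance $\lesssim\ell$ of a tame one. Lemma 1 applies to the difference of two chains as long as both are within $\lesssim\rho^{1/2}$ of a tame trajectory. With the usual continuity argument this gives four facts.

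**(A)** A chain which is near a controlled trajectory at one time stays within $\lesssim\ell$ of it for a time $\tau$ in each direction. This is (4).

**(B)** A chain which stays within $\lesssim\rho$ of a controlled trajectory, and is near it at both ends of an interval, is near it throughout. This is (5). By (A), the first hypothesis is automatic on intervals of length at most $2\tau$.

**(C)** A chain within $\lesssim\ell$ of a tame trajectory is everywhere near a true trajectory. Indeed, (6) with zero boundary terms defines a contraction for the correction that removes the jumps.

**(D)** A family of controlled trajectories which are mutually near on $[0,s]$ splits into $\lesssim e^{\lambda(s'-s)}$ families which are mutually near on $[0,s']$.

To see (D) for $s'-s\le\tau$, note that by (4) the $E^+$ coordinates at time $s'$ lie in an interval of length $\lesssim\sqrt\hbar\,e^{\lambda(s'-s)}$. Cut it into pieces of length $\sqrt\hbar$ and apply (5). Longer intervals need at most four such steps.

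Facts (A) and (B) also hold for the flow linearized about a controlled trajectory.

### 2.3 The classical ensemble

We compare the smoothed ensemble with its linearization about $y$:

$$P_t(w)=\int W(y')\,g(w-y'_t)\,dy',\qquad L_y(w)=\int W(y+v)\,g(w-y_t-Xv)\,dv,$$

where $X=X(t,0)$. Let $J(X)=\|\wedge^2X\|$ be the product of the two largest singular values. It is submultiplicative.

If $W$ has covariance $\hbar\Sigma$, then $L_y$ is a Gaussian with covariance $\hbar(X\Sigma X^T+\frac12)$. Its height is comparable to $\hbar^{-2}J^{-1}$. For a good pair its exponent is $O(K^2)$, so

$$L_y(w)\gtrsim\hbar^{-2}J^{-1}. \tag{7}$$

**Lemma 2.** *Let $(y,w)$ be a good pair at time $t\le3\tau$. The trajectories staying within $\rho$ of $y$ contribute at most $(1+o(1))L_y(w)$ to $P_t(w)$. If $t\le2\tau$, this bounds all of $P_t(w)$.*

*Proof.* Up to $O(\hbar^\infty)$, only trajectories starting near $z$ and ending near $w$ contribute. In either case of the lemma, (B) shows that $u_s=y'_s-y_s\lesssim\sqrt\hbar$ throughout. Change variables from $y'$ to

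$$v=(1-\pi^+)u_0+X(0,t)\pi^+u_t .$$

This map is injective by (5). By (6), $u_s-X(s,0)v\lesssim\hbar$, so the two Gaussian integrands agree up to a factor $1+o(1)$.

The Jacobian is $\det[1-\pi^++X(0,t)\pi^+X'(t,0)]$, where $X'$ is generated by $M+b$ with $b\lesssim\sqrt\hbar$. Replace $b$ by $\theta b$, $0\le\theta\le1$. The matrix stays invertible by (5), and

$$\partial_\theta\ln\det=\int_0^t\mathrm{tr}\,[\Gamma_\theta(s)b(s)]\,ds .$$

Here $-\Gamma_\theta(s)c$ is the value just before $s$ of the solution with a jump $c$ at $s$ and with $(1-\pi^+)u_0=\pi^+u_t=0$. By (5), $\Gamma_\theta\lesssim1$. The Jacobian is therefore $1+o(1)$. ∎

## 3 Quantum Oscillators and the Large N Limit

### 3.1 The amplitude of a single trajectory

Let $U(t)=e^{-itH/\hbar}$ and $\psi_t=U(t)\psi_0$. Let $|w\rangle$ be the coherent state with Wigner function $g(\cdot-w)$. The map $(B\psi)(w)=(2\pi\hbar)^{-1}\langle w|\psi\rangle$ is an isometry, and $Q_t=|B\psi_t|^2$ is the Husimi distribution. We say that $\psi$ is *carried* by a set $S$ if $\|1_{S^c}B\psi\|=O(\hbar^\infty)$.

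For $|s|\le1$ and every $k$, we have the standard bound [7,19]

$$|\langle w'|U(s)|w\rangle|\le C_k\big(1+|w'-\phi^sw|/\sqrt\hbar\big)^{-k}.$$

It holds because, in the frame moving with $\phi^sw$ and rescaled by $\sqrt\hbar$, the force grows at most linearly and has bounded derivatives. Gronwall's inequality then bounds all moments. Schur's test gives

$$\|1_{S'}BU(s)B^*1_S\|=O(\hbar^\infty)\quad\text{if}\quad \mathrm{dist}(\phi^sS,S')\ge\kappa\sqrt\hbar .$$

Iterating this $O(\ln N)$ times proves the next lemma.

**Lemma 3.** *If $\psi$ is carried by $S$ and $|t|=O(\ln N)$, then $U(t)\psi$ is carried by the endpoints of chains starting in $S$. This remains true if finitely many operators $B^*1_\Omega B$ are inserted.*

For a trajectory $y_s=(q_s,p_s)$, let $H^y$ be the quantized second order Taylor polynomial of $h$ at $y_s$, plus the number $\hbar V_1(q_s)$. Let $U^y$ be its propagator. Lemma 3 holds for $U^y$ with the linearized flow. Since $U^y$ transports Wigner functions classically,

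$$|BU^y\psi_0|^2=L_y,\qquad|\langle w|U^y\chi\rangle|\le CJ^{-1/2}, \tag{8}$$

where $\chi$ is $\psi_0$ or a coherent state, and $J$ refers to the linearized flow along $y$.

**Lemma 4.** *Let $y$ be controlled on $[s_0,s_1]$, with $s_1-s_0\le2\tau$. Let $\chi$ be as in (8) and centered near $y_{s_0}$, and let $w$ be near $y_{s_1}$. Then, for the evolution over this interval,*

$$\langle w|(U-U^y)\chi\rangle\lesssim\hbar^{1/3}J^{-1/2},\qquad J\gtrsim e^{\lambda(s_1-s_0)}.$$

*Proof.* The second bound follows from (5), applied to a solution starting in $E^+$.

Divide the interval into $n$ steps of length $\theta$, with $e^{4\Lambda\theta}\le\hbar^{-1/6}$. The number $n$ is bounded in terms of $\Lambda/\lambda$. At the $j$th division time let $\Omega_j$ be a ball about $y$ of radius $\lesssim\sqrt\hbar$.

Insert the operators $B^*1_{\Omega_j}B$ into the amplitude one at a time, starting from the right. By Lemma 3, the vector on the right is carried by the ends of chains from the center of $\chi$. The vector on the left is carried by the beginnings of chains to $w$. By (B), the points common to these sets lie in $\Omega_j$ if its radius is large enough. Each insertion therefore costs $O(\hbar^\infty)$. The same is true for $U^y$.

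It remains to compare the products of the operators

$$\mathcal K_j=1_{\Omega_j}BUB^*1_{\Omega_{j-1}},\qquad\mathcal K_j^y=1_{\Omega_j}BU^yB^*1_{\Omega_{j-1}} .$$

The balls have volume $\lesssim\hbar^2$. The Hilbert–Schmidt norm and (8) thus give $\|\mathcal K_j^y\|\lesssim J_j^{-1/2}$, where $J_j\le e^{2\Lambda\theta}$ belongs to the $j$th step.

For $\xi\in\Omega_{j-1}$, the Gaussian $U^y|\xi\rangle$ has width and distance from $y$ both $\lesssim\sqrt\hbar\,e^{\Lambda\theta}$. Also $|H-H^y|\le C(|q-q_s|^3+\hbar|q-q_s|+\hbar^2)$. Duhamel's formula and the Hilbert–Schmidt norm give

$$\|\mathcal K_j-\mathcal K_j^y\|\lesssim\hbar^{1/2}e^{3\Lambda\theta}\le\hbar^{1/3}J_j^{-1/2}.$$

Telescoping the product and using $J\le\prod J_j$ proves the lemma. ∎

### 3.2 Three break times

Let $t\le2\tau$. For a good pair, Lemmas 2 and 4 together with (7) and (8) give

$$Q_t(w)\ge(1-o(1))L_y(w)\ge(1-o(1))P_t(w).$$

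Now $\frac12\|Q_t-P_t\|_1$ is the mean of $(1-Q_t/P_t)_+$ under $P_t$, and pairs are good with probability $1-o(1)$. Hence

$$\sup_{t\le2\tau}\|Q_t-P_t\|_1\to0 . \tag{9}$$

A further time $\tau$ can be gained by giving up resolution. Let $0\le t-t_1\le\tau$. For a set $Z$ in phase space, let $S'$ be the union of the balls of radius $K\sqrt\hbar$ about $y_{t_1}$, over all good $y$ with $y_t\in Z$. Then $\nu_t(Z)\le P_{t_1}(S')+o(1)$.

By (A), chains from $S'$ end in the $\rho$-neighborhood $Z^\rho$ of $Z$. Lemma 3 gives $\|1_{(Z^\rho)^c}BU(t-t_1)B^*1_{S'}\|=O(\hbar^\infty)$. Taking the adjoint, we find $Q_{t_1}(S')\le Q_t(Z^\rho)+O(\hbar^\infty)$. Therefore, uniformly in $t$ and $Z$,

$$\nu_t(Z)\le Q_t(Z^\rho)+\big[P_{t_1}(S')-Q_{t_1}(S')\big]+o(1). \tag{10}$$

For $t\le3\tau$ take $t_1=2t/3$. The bracket tends to zero by (9), so the Lévy–Prokhorov distance between $Q_t$ and $\nu_t$ tends to zero uniformly. The position marginal of $Q_t$ is $|\psi_t|^2$ smoothed on the scale $\sqrt\hbar$. This proves the last statement of Theorem 1.

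### 3.3 The sum over trajectories

To reach $4\tau$ we use (10) with $t_1=T=3\tau$. At this time many trajectories can join $z$ to the same $w$, and they interfere.

Let $S$ be the union, over good $y$, of the balls of radius $R\lesssim\sqrt\hbar$ about $y_{2\tau}$. We take $R$ so large that, for a good pair at time $T$, every linearized chain from $z$ to $w$ passes through the corresponding ball. This is possible by (5). By (9), $Q_{2\tau}(S)\to1$. Hence, up to $o(1)$ in $L^2$,

$$B\psi_T(w)=(2\pi\hbar)^{-3}\int_S\langle w|U(\tau)|\xi\rangle\langle\xi|\psi_{2\tau}\rangle\,d\xi . \tag{11}$$

We need only consider $w$ in a fixed bounded set.

The integrand is $O(\hbar^\infty)$ unless a chain runs from $z$ through $\xi$ to $w$. Since $\xi\in S$, (A) and (B) keep such a chain within $\lesssim\ell$ of a good trajectory. By (C), it is near a controlled trajectory starting near $z$. We call such trajectories *admissible*.

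Among the admissible trajectories ending near $w$, call two equivalent if they stay within $\rho$ of each other. By (B) they are then near each other throughout, so this is an equivalence relation. Choose a representative of each class $\gamma$, measurably in $w$. Whenever possible, choose one that forms a good pair with $w$.

Different classes are at least $\ell^{-1/2}\sqrt\hbar$ apart at time $2\tau$. Otherwise (4) would keep them within $\lesssim\ell^{1/2}$ of each other throughout. The contributing points $\xi$ therefore lie in disjoint balls $\Omega_\gamma$ about the representatives, of radius at least $R$ and $\lesssim\sqrt\hbar$. With $y$ the representative of $\gamma$, define

$$F_\gamma(w)=(2\pi\hbar)^{-3}\int_{S\cap\Omega_\gamma}\langle w|U^y(T,2\tau)|\xi\rangle\langle\xi|U^y(2\tau,0)\psi_0\rangle\,d\xi . \tag{12}$$

By (8) and Lemma 4, $F_\gamma\lesssim\hbar^{-1}Y^{-3/2}$. It differs from the corresponding part of (11) by $\lesssim\hbar^{1/3}$ times this bound.

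It is thus natural to weigh triples $(w,\gamma,\gamma')$ by the measure $\mathfrak m$ which is $\hbar^{-2}Y^{-3}dw$ times counting measure. For the representatives $y,y'$, define the action difference

$$\Delta_{[s_0,s_1]}(y,y')=\mathcal S(y)-\mathcal S(y')+\tfrac12\big[\sigma(y_s,y'_s)\big]_{s_0}^{s_1},\qquad \mathcal S(y)=\int_{s_0}^{s_1}\big(\tfrac12\sigma(y,\dot y)-h\big)ds,$$

and write $\Delta=\Delta_{[0,T]}$.

**Lemma 5.** *The total mass of $\mathfrak m$ is $\lesssim Y$. The triples with $\gamma\ne\gamma'$ and with $\Delta$ in any given interval of length $\lesssim\hbar$ have mass $\lesssim Y^{-1}\ell^{5/2}$.*

We prove this in Section 3.4. Its first statement shows that replacing (11) by $\sum_\gamma F_\gamma$ makes an error of squared norm $\lesssim\hbar^{2/3}Y$, which tends to zero.

If the representative $y$ forms a good pair with $w$, our choice of $R$ lets us extend (12) over all $\xi$. Then $|F_\gamma|^2=L_y(w)+O(\hbar^\infty)$. By Lemma 2, $\sum_\gamma|F_\gamma|^2$ is at least $1-o(1)$ times the part of $P_T(w)$ due to good pairs, up to $O(\hbar^\infty)$. Hence, uniformly in $S'$,

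$$Q_T(S')\ge P_T(S')-|I_N|-o(1),\qquad I_N=\int_{S'}\sum_{\gamma\ne\gamma'}F_\gamma F_{\gamma'}^*\,dw . \tag{13}$$

### 3.4 Counting action differences

We now prove Lemma 5.

**Labels.** By (D), the admissible trajectories split into $\lesssim Y^3$ families which are mutually near on $[0,T]$. Each family accounts for a volume $\lesssim\hbar^2$ of points $w$, and for at most one class at each $w$. The diagonal triples therefore have mass $\lesssim1$.

For $\gamma\ne\gamma'$, (A) shows that the two representatives are within $\lesssim\ell$ on $[0,\tau]$ and on $[2\tau,T]$. Let $k$ be the first integer after the last time at which their distance equals $\rho$. Then $\tau\le k\le2\tau+1$. Their distance is at most $\rho$ on $[k,T]$ and at least $\rho/C$ at time $k$. With a large fixed $C$, define $k_\pm$ by

$$e^{\lambda(k-k_-)}=\kappa^{-C}\rho/\sqrt\hbar,\qquad e^{\lambda(k_+-k)}=\kappa^{-C}\rho^3/\sqrt\hbar .$$

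By (4), $k_-\ge0$. Use (D) to split the admissible trajectories into $\lesssim e^{\lambda k_-}$ families which are mutually near on $[0,k_-]$. By (4), members of one family stay within $\rho/\kappa$ of each other on $[0,k]$. The *label* of a triple is $(k,\alpha,\alpha')$, where $\alpha,\alpha'$ are the families of its two representatives.

Given $w,\gamma,k$ and $\alpha'$, the class $\gamma'$ is determined. Indeed, two candidates stay within $2\rho$ of each other on $[0,T]$, so they are equivalent by (B). The off-diagonal mass is consequently

$$\lesssim\sum_ke^{\lambda k_-}\lesssim Y^2\sqrt\hbar/\rho\le Y .$$

**Claim.** *Suppose two triples, with representatives $(y,y')$ and $(\tilde y,\tilde y')$, have the same label and satisfy $\Delta-\tilde\Delta\lesssim\hbar$. Then $k_+\le T$, and $y$ and $\tilde y$ are near each other on $[0,k_+]$.*

The claim implies the second statement of Lemma 5. For a fixed label and interval, (D) splits the possible $y$ into $\lesssim e^{\lambda(T-k_+)}$ families which are mutually near on $[0,T]$. These triples have mass $\lesssim e^{-\lambda k_+}$. Summing over labels gives

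$$\sum_ke^{2\lambda k_-}e^{-\lambda k_+}\lesssim\sum_ke^{\lambda k}\hbar^{3/2}\rho^{-5}\lesssim Y^{-1}\ell^3\rho^{-5}=Y^{-1}\ell^{5/2}.$$

**Proof of the claim.** Put

$$u=\tilde y-y,\quad u'=\tilde y'-y',\quad v=y'-y,\quad\tilde v=\tilde y'-\tilde y,$$

so that $u-u'=v-\tilde v$. At time $k$ we have $\max(|u|,|u'|)<\max(|v|,|\tilde v|)$. Let $s_1$ be the first later time at which the two maxima are equal, or $T$ if there is none. Let $d\le\rho$ be the second maximum at $s_1$. By (5),

$$u_s,u'_s\lesssim\sqrt\hbar+d\,e^{-\lambda(s_1-s)}\ \ (s\le s_1),\qquad v_s,\tilde v_s\lesssim\sqrt\hbar+d\,e^{-\lambda(s-s_1)}\ \ (s\ge s_1). \tag{14}$$

Suppose first that $d\le\sqrt\hbar/\rho$, which includes the case $s_1=T$. Since $|v_k|\ge\rho/C$, (4) gives $e^{\lambda(s_1-k)}\gtrsim\rho^2/\sqrt\hbar$. Thus $e^{-\lambda(s_1-k_+)}\le\rho$, and the claim follows from (14).

It remains to exclude $d>\sqrt\hbar/\rho$. Define $\theta$ by $e^{\lambda\theta}=\rho^{-1/2}$. By (4), the interval $[s_1-\theta,s_1+\theta]$ lies in $[0,T]$, and on it all four trajectories are within $\lesssim\rho^{1/2}$ of $y$. Use the projections of the tame trajectory that controls $y$. Variation of constants from the two ends of this interval, with (3) and (14), gives at time $s_1$

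$$(1-\pi^+)u,\ \ (1-\pi^+)u',\ \ (1-\pi^-)v,\ \ (1-\pi^-)\tilde v\ \lesssim\ d\rho^{1/2}.$$

The vector $u-u'=v-\tilde v$ is thus close to both $E^+$ and $E^-$, so it is $\lesssim d\rho^{1/2}$. It follows that $|u|,|v|\ge d/2$ and $|\sigma(u,v)|\gtrsim d^2$.

By Hamilton's equations, for any two trajectories,

$$\frac{d}{ds}\Delta_{[s_0,s]}(y,y')=\tfrac12(y-y')\cdot\big(\nabla h(y)+\nabla h(y')\big)-h(y)+h(y')=O(|y-y'|^3). \tag{15}$$

On $[0,s_1]$ we can exchange partners, using the identity

$$\Delta_{[0,s_1]}(y,y')-\Delta_{[0,s_1]}(\tilde y,\tilde y')=\Delta_{[0,s_1]}(y,\tilde y)-\Delta_{[0,s_1]}(y',\tilde y')+\mathcal A(s_1)-\mathcal A(0).$$

Here $\mathcal A=\frac12\sigma(v+u',u-v)$ is the symplectic area of the quadrilateral formed by the four points.

By (14) and (15), the two terms $\Delta$ on the right are $\lesssim d^3$. So are the contributions of $[s_1,T]$ to $\Delta$ and $\tilde\Delta$. Moreover $\mathcal A(0)\lesssim\hbar$ and $\mathcal A(s_1)-\sigma(v,u)\lesssim d^2\rho^{1/2}$. We conclude that

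$$|\Delta-\tilde\Delta|\gtrsim d^2>\hbar/\rho^2,$$

contrary to the hypothesis. This proves the claim and Lemma 5. ∎

### 3.5 The average over N

The integrand in (12) depends on $N$ in a simple way. If $\mathcal T_y$ denotes Weyl translation, then

$$U^y(s_1,s_0)=e^{iN\mathcal S(y)}e^{-i\int V_1ds}\,\mathcal T_{y_{s_1}}\hat X\,\mathcal T_{y_{s_0}}^{\dagger},\qquad\mathcal T_y\mathcal T_{y'}=e^{iN\sigma(y,y')/2}\mathcal T_{y+y'},$$

where $\hat X$ is a metaplectic operator.

A coherent state matrix element of $\hat X$ is a constant times the exponential of $N$ times a quadratic form in the two centers. The coefficients of this form are bounded uniformly in $X$. This is because it is a fixed Gaussian exponent plus a holomorphic form, and the matrix element is everywhere bounded by one. The squeezing of $\psi_0$ can be absorbed in $\hat X$.

The integrand of (12) therefore has the form $c\,e^{iN\Theta}$, with $c$ and $\Theta$ independent of $N$, with $c\lesssim Y^{-3/2}$, and with

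$$\mathrm{Im}\,\Theta\ge0,\qquad\mathrm{Re}\,\Theta-\big[\tfrac12\sigma(z,y_0)+\mathcal S(y)+\tfrac12\sigma(y_T,w)\big]\lesssim\hbar .$$

For two classes, the difference of the brackets is $\Delta$, up to an error $\lesssim\hbar$.

It follows that $|I_N|^2$ is a superposition of terms $(N/N_0)^{12}e^{iN\vartheta}$, with $\mathrm{Im}\,\vartheta\ge0$ and $\mathrm{Re}\,\vartheta-(\Delta-\tilde\Delta)\lesssim\hbar$. The weights do not depend on $N$ and are $\lesssim\mathfrak m\otimes\mathfrak m$. Let $\omega\ge0$ be smooth, supported in $(\frac12,3)$ and equal to one on $[1,2]$. Poisson summation gives, for every $j$,

$$\Big|\frac1{N_0}\sum_N\omega(N/N_0)(N/N_0)^{12}e^{iN\vartheta}\Big|\le C_j\big(1+N_0\,\mathrm{dist}(\mathrm{Re}\,\vartheta,2\pi\mathbb Z)\big)^{-j}.$$

Only pairs of triples with $\Delta-\tilde\Delta$ within $\lesssim\hbar$ of $2\pi\mathbb Z$ survive. Since $\Delta=O(\ln N)$, for each first triple this confines $\tilde\Delta$ to $O(\ln N)$ intervals. Lemma 5 yields

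$$\frac1{N_0}\sum_{N_0\le N<2N_0}|I_N|^2\lesssim Y\cdot Y^{-1}\ell^{5/2}=\hbar^{5\epsilon/4}. \tag{16}$$

By Chebyshev's inequality, for each fixed $S'$ we have $|I_N|\le\hbar^{\epsilon/4}$ for all but $O(N_0^{1-\epsilon/2})$ values in the block.

Now let $t$ run over a grid of spacing $1/\ln N_0$ in $[3\tau,4\tau]$. Let $Z$ run over the unions of cubes of a mesh on a fixed bounded region containing the ensemble. Let the mesh size tend to zero so slowly that there are at most $\ln N_0$ such unions. This produces $O(\ln^3N_0)$ sets $S'$, so we discard $O(N_0^{1-\epsilon/3})$ values of $N$ in all.

For the remaining $N$, (10) and (13) show that the Lévy–Prokhorov distance between $Q_t$ and $\nu_t$ tends to zero on the grid. Between grid points both measures move by $o(1)$, by Lemma 3. Taking the union over dyadic blocks defines $\mathcal N$ and completes the proof of Theorem 1. ∎

### 3.6 The growth of the fluctuations

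We turn to Theorem 2. Part 1 follows from (A) and Lemma 3, since $z$ is tame. If $\lambda=0$, Oseledets' theorem gives $\|X(s',s)\|\le\kappa$ on any logarithmic interval, and the same proof applies.

By Theorem 1, parts 2 and 3 are statements about $\nu_t$. We work with Lebesgue measure on a compact region $\{h\le E\}$, which can be embedded in a torus by cutting off $h$. We use two known results.

- For almost every $z$ with $\lambda>0$, $\mu_z$ is normalized Liouville measure on a subset of positive measure of the energy shell. Its entropy is $\lambda$, and it is Bernoulli if it is weakly mixing [20].
- There is a measurable partition $\mathcal P$ of $\{\lambda>0\}$ into relatively compact pieces of unstable manifolds, such that $\phi^j\mathcal P$ becomes coarser as the integer $j$ increases. The conditional expectations $f_j=E[f|\phi^j\mathcal P]$ converge almost everywhere to a limit $f_\infty$. On almost every component, $f_\infty$ is the conditional expectation on the Pinsker $\sigma$-algebra [21].

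On $\{\lambda=0\}$ we let $\mathcal P$ be the partition into points.

For any bounded measurable $F$ and almost every $z$,

$$\overline{\nu_t(F)}\to\mu_z(F). \tag{17}$$

Indeed, the functions $\sup_{t\ge n}|t^{-1}\int_0^tF(y_s)ds-\mu_y(F)|$ decrease to zero almost everywhere by Birkhoff's theorem. Equation (17) holds at common Lebesgue points of these functions and of $y\mapsto\mu_y(F)$. We will need only countably many $F$, since a countable dense set of observables on $\{h\le E\}$ suffices.

We may assume $c_1>1$, because the quantities being averaged are bounded. Choose a rational $\lambda'$ with $\lambda/c_1<\lambda'<\lambda$. Let $\mathcal U_C$ be the union of the atoms of $\mathcal P$ whose images under $\phi^{-s}$ have diameter at most $Ce^{-\lambda's}$ for all $s\ge0$. The unstable manifold theorem gives $\mu_z(\mathcal U_C)\to1$ as $C\to\infty$.

For fixed $j$ and $t$ in the window, the atoms of $\phi^{j-t}\mathcal P$ inside $\phi^{j-t}\mathcal U_C$ have diameter $o(\sqrt\hbar)$. On them, $W$ differs from its conditional mean by $o(1)$ in $L^1$. Since $E[f\circ\phi^t|\phi^{j-t}\mathcal P]=f_j\circ\phi^t$, we obtain

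$$|\nu_t(f)-\nu_t(f_j)|\le o(1)+2\sup|f|\;\nu_{t-j}(\mathcal U_C^c).$$

Apply (17) to the last term and to $|f_j-f_\infty|$, and then let $C,j\to\infty$. This gives

$$\overline{|\nu_t(f)-\nu_t(f_\infty)|}\to0 . \tag{18}$$

By (17), (18) and the inequality $\nu_t(a_\infty)^2\le\nu_t(a_\infty^2)$, the averaged variance of $a$ has lower limit at least

$$\mathcal V(z)=\mu_z\big((a-a_\infty)^2\big).$$

Suppose this vanished. Then $a$ would be measurable with respect to the Pinsker algebra, and so would its time derivatives. These determine the point in phase space almost everywhere, since $G=-\ddot a/(e^2a)$. The entropy would then be zero, a contradiction. This proves part 2.

In the weakly mixing case the Pinsker algebra is trivial, so $f_\infty(y)=\mu_y(f)$ for $\mu_z$-almost every $y$. Apply (17) to $|f_\infty(y)-\mu_y(f)|$. The function $\mu_y(f)$ is invariant under the flow, and its $W$-average tends to $\mu_z(f)$ at Lebesgue points. Part 3 now follows from (18). ∎

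## Appendix A: Initial Conditions and Cutoffs

**The initial state.** The radial factor of (2) is

$$r^{-1/2}\exp\big\{N\big[\tfrac12\ln r-r^2/4G_0+i\Pi_Gr^2\big]\big\}.$$

The real part of the bracket has its unique maximum at $r_0$, with second derivative $-1/G_0$. By Laplace's method, the normalized state differs by $o(1)$ in norm, up to a phase, from the Gaussian $\psi_0$ with Wigner function $W$. Unitarity preserves this error.

**The modified potential.** Chains change the energy by $\lesssim\sqrt\hbar$. By Lemma 3, for $t=O(\ln N)$ the solution of the modified equation is $O(\hbar^\infty)$ in $L^2$ outside $\{V<h(z)+1\}$. Interpolation with the bounded quantity $\|\hbar^2\nabla^2\psi_t\|$ gives the same for its gradient outside a slightly larger set.

Multiply this solution by a cutoff equal to one on that set and supported in $\{V<h(z)+2\}$. The product solves the exact equation (1) up to $O(\hbar^\infty)$. By Duhamel's formula, the exact and modified solutions differ by $o(1)$ uniformly on these time intervals.

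**Unbounded observables.** Put $b=(1+|q|^2)^{1/2}$. For $N\ge4$, the exact potential in (1) is at least $cb$, because $V\ge\frac12(m^2+e^2a^2)^{1/2}$ and $V\ge\frac12m^2r^2$. Use the identity

$$\mathrm{Re}\langle\chi^2\psi,H\psi\rangle=\langle\chi\psi,H\chi\psi\rangle-\tfrac12\hbar^2\|\psi\nabla\chi\|^2$$

with $\chi=\min(b,n)^{j+1/2}$, and let $n\to\infty$. For large $N$ this gives $\|b^{j+1}\psi\|\le C_j\|b^jH\psi\|$.

Iterating, we bound $\|b^j\psi_t\|$ for the exact solution by a constant times the norm of $H^j$ applied to the state (2). That vector is a fixed polynomial in $a$, $G$ and $\hbar$ times (2), so its norm is bounded. All moments of $a$ and $G$ are thus bounded uniformly in $t$ and large $N$. Convergence for bounded observables therefore extends to those of polynomial growth.
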